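\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
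\DeclareMathOperator{\GL}{GL}

\title{Segre strata over the projective plane\\ via Harder--Narasimhan filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable sheaves, projective plane, Segre stratifications, Brill--Noether loci, prioritary sheaves}
\subjclass[2020]{Primary 14D20; Secondary 14J60, 14F06}

\begin{document}

\begin{abstract}
Goller and Lin proved that, in a moduli space of semistable sheaves on the projective plane, the refined Segre strata attached to line bundles are non-empty, irreducible, of the expected dimension, and nested, and they described the general member of each stratum as an extension. Their proof uses Bridgeland wall-crossing. We give a short proof of the whole theorem within the category of coherent sheaves. The main step is that the sheaves $G$ of a fixed class with $H^0(G(-1))=0$, all of whose torsion-free quotients have positive slope, form an irreducible stack. This follows from a count of Harder--Narasimhan strata and one Riemann--Roch identity.
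\end{abstract}

\maketitle

\section{Introduction}

A nonzero section of a twist of a torsion-free sheaf $E$ on $\bP^2$ determines a short exact sequence
\begin{equation}\label{eq:ext}
    0\to \oo(k)\to E\to G\to 0.
\end{equation}
One may start from a stable $E$ and ask how large $k$ can be, or start from a stable $G$ and ask whether $E$ is stable. On curves, such questions lead to the Segre stratification and to Lange's conjecture \cite{Lan83,RT99}. On $\bP^2$, they are the subject of the main theorem of Goller and Lin \cite{GL26}, of which we give a short proof.

The ground field is $\bC$, and (semi)stability is in the sense of Gieseker and Simpson. Our notation is collected in Table \ref{tab:notation}.

\begin{table}[h]
\centering
\begin{tabular}{c l}
    $v$, $e$, $g$ & classes in $K(\bP^2)$ with $r>0$, or with $r=0$ and $c_1>0$\\
    $r$, $c_1$, $\chi$ & rank, degree, Euler characteristic\\
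    $\mu$ & $c_1/r$, taken to be $+\infty$ if $r=0$\\
    $\Delta$ & $\mu^2/2-\ch_2/r$, for $r>0$\\
    $\cM(v)$, $M(v)$ & stack and moduli space of semistable sheaves of class $v$\\
    $\gr E$ & direct sum of the Jordan--H\"older factors of $E$
\end{tabular}
\caption{Notation}
\label{tab:notation}
\end{table}

For bundles of rank two on $\bP^2$, Segre strata were investigated by Roa-Leguizam\'on, Torres-L\'opez, and Zamora \cite{RTZ21}. In arbitrary rank, Gould, Liu, and Lee \cite{GLL22} showed that the non-empty Brill--Noether loci are irreducible of the expected dimension when $c_1=1$. Goller and Lin treat all ranks and degrees by Bridgeland wall-crossing, building on Li and Zhao \cite{LZ19}. Chien \cite{Chi26} has since obtained the analogous codimension formula on abelian surfaces of Picard rank one, also by wall-crossing.

Fix a class $e$ of positive rank. If $r(e)\ge 2$, the \emph{$\oo(k)$-Segre stratum} $\Sigma_k\subset M(e)$ consists of the points $[E]$ such that $\gr E$ contains $\oo(k)$ but no rank-one subsheaf of larger degree. If $r(e)=1$, it consists of the sheaves that contain $\oo(k)$ but not $\oo(k+1)$. Put
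\[
    k_e=\max\{\,k\in\mathbb{Z}\mid k<\mu(e),\ \chi(e(-k))>0\,\}.
\]

\begin{thm}[{\cite[Thm.~1.1]{GL26}}]\label{thm:main}
Suppose that $r(e)\ge 1$ and $\dim M(e)>0$. Let $k$ be an integer with $k_e\le k<\mu(e)$, and set $g=e-[\oo(k)]$.
\begin{enumerate}[(a)]
    \item The stratum $\Sigma_k$ is non-empty and irreducible, and its general member is slope-stable. We have $\Sigma_j\subset\overline{\Sigma_k}$ whenever $k\le j<\mu(e)$.
    \item The stratum $\Sigma_{k_e}$ is a dense open subset of $M(e)$. For $k>k_e$, the codimension of $\Sigma_k$ is $1-\chi(e(-k))$.
    \item Suppose that $k>k_e$ or that $M(g)\neq\emptyset$. Then the general member of $\Sigma_k$ is a general extension \eqref{eq:ext} of a general stable sheaf $G$ of class $g$.
\end{enumerate}
\end{thm}

In precise terms, (c) says that the spaces $\Ext^1(G,\oo(k))$ form a vector bundle over a dense open substack of $\cM(g)$ consisting of stable sheaves, and that taking the middle term gives a dominant rational map from this bundle to $\Sigma_k$.

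The proof has three steps, which we describe after twisting so that $k=0$.
\begin{enumerate}[Step 1:]
    \item The sheaves $G$ of class $g$ with $H^0(G(-1))=0$, all of whose torsion-free quotients have positive slope, form an irreducible stack of dimension $-\chi(g,g)$ (Proposition \ref{prop:N}).
    \item The extensions of these sheaves by $\oo$ form a vector bundle over this stack. Comparing its dimension with the determinantal bound shows that the locus $H^0(E)\ne0$ is empty or irreducible of the expected codimension (Proposition \ref{prop:B}).
    \item An elementary modification of a general sheaf with $\chi=1$ provides a slope-stable point of the stratum (Lemma \ref{lem:nonempty}).
\end{enumerate}

The new ingredient is Step 1. The obstacle identified in \cite{GL26} is that the cokernel $G$ in \eqref{eq:ext} can be unstable and can have torsion. However, when $k=0$ is maximal, no subsheaf of $G(-1)$ has a section. This forces each step $F$ of the Harder--Narasimhan filtration of $G$ to satisfy $\chi(F(-1))\le 0$, and that inequality is enough to make the badly unstable cokernels rare. As a result we need no Bridgeland stability conditions, no induction on $c_1$, no auxiliary strata defined by ideal sheaves, and no estimate for the strictly semistable locus. We also do not use the weak Brill--Noether theorem \cite{GH98}. Apart from foundational material, the only inputs are the classical Theorems \ref{thm:DLP} and \ref{thm:prior}, on which \cite{GL26} relies as well.

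The remaining techniques are borrowed. Dimension counts for Harder--Narasimhan strata on $\bP^2$ go back to Dr\'ezet and Le Potier \cite{DLP85}, and counts of this kind were used by Str\o mme \cite{Str83} and Walter \cite{Wal93} to find the components of the stack of rank-two sheaves. The use of the determinantal bound to exclude small components follows \cite[\S6.2]{GL26}. Elementary modifications that preserve sections appear in \cite{GLL22}, and Step 3 is parallel to \cite[\S3]{Chi26}.

In \S\ref{sec:background} we recall the classical results that we need. Step 1 occupies \S\ref{sec:cokernels}. In \S\ref{sec:proof} we carry out Steps 2 and 3, prove Theorem \ref{thm:main}, and recover the corollary of Goller and Lin on stability of extensions.

\section{Sheaves over $\bP^2$: classical results}\label{sec:background}

Everything in this section is standard. The dimension of a stack, or of a constructible subset of it, is measured on a smooth chart, subtracting the relative dimension of the chart.

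\subsection{Riemann--Roch and moduli spaces}

If $\ch(v)=(r,c,d)$ and $\ch(v')=(r',c',d')$, then
\begin{equation}\label{eq:RR}
    \chi(v,v')=rr'+\tfrac32(rc'-r'c)+rd'+r'd-cc'.
\end{equation}
For $r>0$ this gives $\chi(v,v)=r^2(1-2\Delta)$ and $\chi(v)=r(P(\mu)-\Delta)$, where $P(x)=(x+1)(x+2)/2$. Hence
\begin{equation}\label{eq:monotone}
    \chi(v(-j))-\chi(v(-j-1))=r(\mu-j+1)>0\qquad\text{for }j<\mu.
\end{equation}
Moreover, a positive slope is at least $1/r$, so
\begin{equation}\label{eq:Delta}
    \mu>0\ \text{ and }\ \chi(v)\le 1\quad\Longrightarrow\quad \Delta\ge P(\mu)-\mu>1.
\end{equation}

\begin{thm}[Dr\'ezet--Le Potier \cite{DLP85}]\label{thm:DLP}
Let $v$ be a class of positive rank.
\begin{enumerate}[(a)]
    \item If $\Delta(v)>1$, then $M(v)$ is non-empty of positive dimension.
    \item If $\dim M(v)>0$, then $M(v)$ is irreducible of dimension $1-\chi(v,v)$. Its general member is slope-stable, and is locally free if $r(v)\ge2$.
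    \item If $M(v)$ is non-empty of dimension zero, then $\Delta(v)<1/2$.
\end{enumerate}
\end{thm}

See also \cite[Chs.~16--17]{LeP97}; slope-stability is \cite[Cor.~4.12]{DLP85}.

\begin{lem}\label{lem:lower}
At a sheaf $G$, the stack of coherent sheaves on $\bP^2$ has dimension at least $-\chi(G,G)$. It is smooth of this dimension there if $\Ext^2(G,G)=0$.
\end{lem}

\begin{proof}
Take $m\gg0$ and $N=h^0(G(m))$. Near $G$, the stack is the quotient by $\GL_N$ of an open subscheme $R$ of the Quot scheme of $\oo(-m)^N$. The kernel $K$ of $\oo(-m)^N\to G$ satisfies $\Ext^1(K,G)\cong\Ext^2(G,G)$ and $\Ext^2(K,G)=0$. By \cite[Prop.~2.2.8]{HL10}, the local dimension of $R$ is at least $\hom(K,G)-\ext^1(K,G)=N^2-\chi(G,G)$, and $R$ is smooth of this dimension if $\Ext^1(K,G)=0$.
\end{proof}

A sheaf $G$ is \emph{prioritary} if it is torsion-free and $\Ext^2(G,G(-1))=0$. By Serre duality, this vanishing says that $\Hom(G,G(-2))=0$. Let $\cP(v)$ be the stack of prioritary sheaves of class $v$ if $r(v)>0$, and put $\cP(v)=\cM(v)$ if $r(v)=0$. In both cases $\cM(v)\subset\cP(v)$ are open in the stack of coherent sheaves. Their members satisfy $\Ext^2(G,G)=\Hom(G,G(-3))^\vee=0$, so both stacks are smooth of dimension $-\chi(v,v)$ when non-empty.

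\begin{thm}[Hirschowitz--Laszlo \cite{HiL93}, Le Potier \cite{LeP93}]\label{thm:prior}
The stack $\cP(v)$ is irreducible if it is non-empty. If $r(v)=0$, it contains stable sheaves.
\end{thm}

In rank one this is the irreducibility of the Hilbert scheme of points. In rank zero, line bundles on smooth curves are stable, and \cite[Thm.~1.1]{LeP93} states that $M(v)$ is irreducible. The same then holds for $\cM(v)$: its components are disjoint by smoothness, so they have disjoint closed images in the good quotient $M(v)$.

\subsection{Harder--Narasimhan strata}\label{sec:HN}

Let $G\neq0$ be a sheaf with no zero-dimensional subsheaf. Concatenating the Harder--Narasimhan filtrations \cite[Thm.~1.3.4]{HL10} of its torsion subsheaf and of its torsion-free quotient, we get a filtration
\[
    0=G_0\subset G_1\subset\dots\subset G_n=G
\]
whose factors $Q_i=G_i/G_{i-1}$ are semistable, with $\mu(Q_1)\ge\dots\ge\mu(Q_n)$. We call the sequence of classes $q_i=[Q_i]$ the \emph{type} of $G$. Any semistable sheaves $Q_i$ of these classes satisfy
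\begin{equation}\label{eq:HN-vanishing}
    \Hom(Q_i,Q_j)=0\ \text{ for } i<j,\qquad \Hom(Q_i,Q_j(-3))=0\ \text{ for } i\le j.
\end{equation}
Indeed, either the source is torsion and the target is torsion-free, or they have the same dimension and the source has the larger reduced Hilbert polynomial.

\begin{lem}\label{lem:HN}
The sheaves of class $g$ and type $(q_1,\dots,q_n)$ form a constructible subset of the stack of coherent sheaves, of dimension at most
\[
    -\chi(g,g)+\sum_{i<j}\chi(q_i,q_j).
\]
\end{lem}

\begin{proof}
Let $\cF_j$ be the finite-type stack of filtered sheaves $G_1\subset\dots\subset G_j$ with semistable factors of classes $q_1,\dots,q_j$. The fibers of $\cF_j\to\cF_{j-1}\times\cM(q_j)$ are the stacks of extensions
\[
    [\Ext^1(Q_j,G_{j-1})/\Hom(Q_j,G_{j-1})].
\]
They have dimension $-\chi(Q_j,G_{j-1})$, because $\Ext^2(Q_j,G_{j-1})=0$ by \eqref{eq:HN-vanishing} and Serre duality. Since $\dim\cM(q_j)=-\chi(q_j,q_j)$, we obtain $\dim\cF_n\le-\sum_{i\le j}\chi(q_j,q_i)$, which is the stated number. The subset in question is the image of $\cF_n$ under the representable morphism that forgets the filtration.
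\end{proof}

\subsection{Segre strata}

We now express $\Sigma_k$ in terms of closed subsets of $\cM(e)$.

\begin{lem}\label{lem:closed}
Fix integers $\rho\ge1$ and $d$. In a flat family of sheaves on $\bP^2$ over a base of finite type, the sheaves that have a quotient of rank $\rho$ and degree at most $d$ form a closed subset.
\end{lem}

\begin{proof}
Dividing a quotient by its torsion does not raise the degree. The torsion-free quotients of rank $\rho$ and degree at most $d$ have finitely many Hilbert polynomials by Grothendieck's lemma \cite[Lem.~1.7.9]{HL10}. The subset is the union of the images of the corresponding relative Quot schemes, which are proper over the base.
\end{proof}

For a class $e$ of positive rank, consider the decreasing sequence of closed subsets
\[
    \cB_j=\{\,E\in\cM(e)\mid H^0(E(-j))\ne0\,\}.
\]
If $r(e)\ge2$, let $\cC_j\supset\cB_j$ be the set of $E\in\cM(e)$ that have a rank-one subsheaf of degree at least $j$. It is closed by Lemma \ref{lem:closed}. If $r(e)=1$, put $\cC_j=\cB_j$.

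Let $\pi\colon\cM(e)\to M(e)$ be the natural map. Since $M(e)$ is a good quotient and $E$ specializes to $\gr E$, the image of a closed subset $\cY\subset\cM(e)$ is closed and equals $\{\,[E]\mid \gr E\in\cY\,\}$. Therefore
\begin{equation}\label{eq:Sigma}
    \Sigma_k=\pi(\cB_k)\setminus\pi(\cC_{k+1})\quad\text{is an open subset of the closed set }\pi(\cB_k).
\end{equation}
This is the stratum of \cite[Defs.~3.7 and 4.4]{GL26}. There $\oo(k)$ is also required to minimize $\Delta$ among rank-one subsheaves of degree $k$, which is automatic because those subsheaves have $\Delta\ge0$.

\section{The stack of cokernels}\label{sec:cokernels}

This section contains Step 1. We isolate two properties of the cokernel in \eqref{eq:ext} and show that they define an irreducible stack.

\begin{defn}\label{defn:N}
Let $\cN(g)$ be the stack of coherent sheaves $G$ of class $g$ such that
\begin{enumerate}[(i)]
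    \item $H^0(G(-1))=0$;
    \item every nonzero torsion-free quotient of $G$ has positive slope.
\end{enumerate}
\end{defn}

Both conditions are open, by semicontinuity and Lemma \ref{lem:closed}. A sheaf in $\cN(g)$ may have torsion, but by (i) it has no zero-dimensional subsheaf. So it has a filtration as in \S\ref{sec:HN}.

\subsection{An Euler characteristic inequality}

Let $F$ be any sheaf, and let $Q$ be a sheaf of positive rank and slope $\mu$. Substituting $\ch(Q)=r(Q)(1,\mu,\mu^2/2-\Delta(Q))$ and $\ch_2(F)=\chi(F(-1))-c_1(F)/2$ in \eqref{eq:RR} gives
\begin{equation}\label{eq:identity}
    \frac{\chi(F,Q)}{r(Q)}=\chi(F(-1))-r(F)\Delta(Q)-(\mu+2)\Bigl(c_1(F)-\frac{\mu+1}{2}\,r(F)\Bigr).
\end{equation}

\begin{lem}\label{lem:key}
If $G\in\cN(g)$ does not lie in $\cP(g)$, then its factors satisfy $\sum_{i<j}\chi(Q_i,Q_j)<0$.
\end{lem}

\begin{proof}
The sum equals $\sum_{j=2}^n\chi(G_{j-1},Q_j)$, and we examine it term by term.

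If $Q_j$ is torsion, then so is $G_{j-1}$, and $\chi(G_{j-1},Q_j)=-c_1(G_{j-1})c_1(Q_j)<0$. This proves the lemma when $r(g)=0$, since in that case $G\notin\cP(g)$ means that $n\ge2$.

Suppose that $Q_j$ is torsion-free, of slope $\mu$. By (ii), $\mu(Q_n)>0$, so all the factors have positive slope. Let $a<j$ be the number of factors of slope at least $\mu+2$, including the torsion ones, and put $F=G_a$. For $a<i<j$ we have $\Hom(Q_i,Q_j)=0$ by \eqref{eq:HN-vanishing}, and $\Ext^2(Q_i,Q_j)=\Hom(Q_j,Q_i(-3))^\vee=0$ because $\mu(Q_i)-3<\mu$. Thus $\chi(Q_i,Q_j)\le0$ for these $i$, and
\[
    \chi(G_{j-1},Q_j)\le\chi(F,Q_j).
\]
If $F\ne0$, then $\chi(F,Q_j)<0$, as we see from the three terms of \eqref{eq:identity}:
\begin{itemize}
    \item We have $H^0(F(-1))\subset H^0(G(-1))=0$. Also $H^2(F(-1))=\Hom(F,\oo(-2))^\vee=0$, since the factors of $F$ have positive slope. So $\chi(F(-1))\le0$.
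    \item The Bogomolov inequality \cite[Thm.~3.4.1]{HL10} gives $\Delta(Q_j)\ge0$.
    \item We have $c_1(F)>\frac{\mu+1}{2}\,r(F)$, since the same inequality holds for each factor of $F$.
\end{itemize}

Hence no term of the sum is positive. When $r(g)>0$, the term $j=n$ is negative unless $\mu(Q_1)<\mu(Q_n)+2$. But this inequality would imply that $G$ is torsion-free and that $\Hom(G,G(-2))=0$, contrary to $G\notin\cP(g)$.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{prop:N}
If $\cN(g)$ is non-empty, then it is irreducible of dimension $-\chi(g,g)$, and $\cN(g)\cap\cP(g)$ is dense in both $\cN(g)$ and $\cP(g)$.
\end{prop}

\begin{proof}
There are countably many types. By Lemmas \ref{lem:HN} and \ref{lem:key}, $\cN(g)\setminus\cP(g)$ is therefore covered by countably many constructible sets of dimension less than $-\chi(g,g)$. Every non-empty open substack of $\cN(g)$ has dimension at least $-\chi(g,g)$ by Lemma \ref{lem:lower}. As $\bC$ is uncountable, every such substack meets $\cP(g)$. So $\cN(g)\cap\cP(g)$ is dense in $\cN(g)$. It is also a non-empty open substack of $\cP(g)$, which has dimension $-\chi(g,g)$ and is irreducible by Theorem \ref{thm:prior}.
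\end{proof}

\begin{rem}
Condition (i) cannot be dropped. The bundle $G=\oo(1)\oplus\oo(4)$ satisfies (ii) and is rigid, but it is not prioritary. It gives a component of dimension $-12$, whereas $-\chi(G,G)=-13$.
\end{rem}

\section{Proof of the main theorem and a consequence}\label{sec:proof}

Until the end of the proof of Theorem \ref{thm:main}, $e$ is a class of positive rank with $\dim M(e)>0$. Thus $\cM(e)$ is smooth and irreducible of dimension $-\chi(e,e)\ge0$. In particular $\Delta(e)>0$, so a subsheaf $\oo(j)$ with $j\ge\mu(e)$ would destabilize a sheaf of class $e$. Hence $\cB_j=\emptyset$ for $j\ge\mu(e)$.

\subsection{Sheaves with a section}

We first treat the sheaves for which a given twist is the last one with a section.

\begin{lem}\label{lem:layer}
Let $j<\mu(e)$ and $g=e-[\oo(j)]$, and suppose that $\cB_j\setminus\cB_{j+1}$ is non-empty.
\begin{enumerate}[(a)]
    \item The spaces $\Ext^1(G,\oo(j))$ form a vector bundle $\cV$ over $\cN(g)$. If $\cV^{\mathrm{ss}}\subset\cV$ is the open substack where the middle term is semistable, then the image of $\cV^{\mathrm{ss}}\to\cM(e)$ is $\cB_j\setminus\cB_{j+1}$.
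    \item The set $\cB_j\setminus\cB_{j+1}$ is irreducible, of codimension at least $1-\chi(e(-j))$ in $\cM(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Twist so that $j=0$, and let $G\in\cN(g)$. Then $\Hom(G,\oo)=0$ by (ii). Multiplication by a general linear form is injective on $G$, so (i) gives $\Ext^2(G,\oo)=H^0(G(-3))^\vee=0$. By cohomology and base change, the stack of extensions
\[
    0\to\oo\xrightarrow{s}E\to G\to0,\qquad G\in\cN(g),
\]
is a vector bundle $\cV$ of rank $-\chi(g,\oo)$ over $\cN(g)$.

Now let $E\in\cM(e)$. Every nonzero $s\in H^0(E)$ is injective. Its cokernel $G$ satisfies (ii), since $E$ is semistable of positive slope. Moreover $H^0(G(-1))\cong H^0(E(-1))$, since $\oo(-1)$ has no cohomology. So the fiber of $\cV^{\mathrm{ss}}\to\cM(e)$ over $E$ is empty if $E\in\cB_1$, and is $H^0(E)\setminus\{0\}$ otherwise. This proves (a).

By Proposition \ref{prop:N}, $\cV^{\mathrm{ss}}$ is irreducible of dimension
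\[
    -\chi(g,g)-\chi(g,\oo)=-\chi(g,e)=\dim\cM(e)+\chi(e).
\]
Its non-empty fibers over $\cM(e)$ have dimension at least one, and (b) follows.
\end{proof}

For $k_e\le k<\mu(e)$, put $d_k=\max\{0,\,1-\chi(e(-k))\}$. Then $d_{k_e}=0$, while $d_k=1-\chi(e(-k))>0$ for $k>k_e$. By \eqref{eq:monotone}, $d_k$ is strictly increasing in $k$.

\begin{prop}\label{prop:B}
We have $\cB_{k_e}=\cM(e)$. If $k_e\le k<\mu(e)$ and $\cB_k$ is non-empty, then $\cB_k$ is irreducible of codimension $d_k$, and $\cB_k\setminus\cB_{k+1}$ is dense in it.
\end{prop}

\begin{proof}
Every $E\in\cM(e)$ has $H^2(E(-k))=\Hom(E,\oo(k-3))^\vee=0$. For $k=k_e$ this gives $h^0(E(-k))\ge\chi(e(-k))>0$, so $\cB_{k_e}=\cM(e)$. For $k>k_e$ it shows that, locally on a smooth chart of $\cM(e)$, the cohomology of $E(-k)$ is computed by a map of vector bundles $K^0\to K^1$ with $r(K^1)-r(K^0)=-\chi(e(-k))\ge0$. The set $\cB_k$ is where this map is not injective on fibers, so it is defined by the maximal minors. Each component of such a locus has codimension at most $r(K^1)-r(K^0)+1$ \cite[Thm.~14.4]{Ful98}. In both cases, every component of $\cB_k$ has codimension at most $d_k$.

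On the other hand, $\cB_{k+1}$ is the union of the sets $\cB_j\setminus\cB_{j+1}$ with $k<j<\mu(e)$, and by Lemma \ref{lem:layer} these have codimension at least $d_j>d_k$. So $\cB_{k+1}$ contains no component of $\cB_k$, that is, $\cB_k\setminus\cB_{k+1}$ is dense in $\cB_k$. Lemma \ref{lem:layer} with $j=k$ now shows that $\cB_k$ is irreducible of codimension at least, and hence exactly, $d_k$.
\end{proof}

\subsection{Non-emptiness}

\begin{lem}\label{lem:nonempty}
For $k_e\le k<\mu(e)$, the set $\cB_k\setminus\cC_{k+1}$ contains a slope-stable sheaf.
\end{lem}

\begin{proof}
\emph{Case 1:} $k=k_e$. By Theorem \ref{thm:DLP} and Proposition \ref{prop:B}, a general $E\in\cM(e)$ is slope-stable and lies in $\cB_k\setminus\cB_{k+1}$. This suffices if $r(e)=1$. If $r(e)\ge2$, then $E$ is also locally free. A rank-one subsheaf $F\subset E$ of degree $j$ then gives $\oo(j)\cong F^{\vee\vee}\subset E$, so $j\le k$. Hence $E\notin\cC_{k+1}$.

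\emph{Case 2:} $k>k_e$. Twist so that $k=0$, and put $m=1-\chi(e)>0$. Let $e'$ be the sum of $e$ and $m$ times the class of a point, so that $\mu(e')=\mu(e)>0$ and $\chi(e')=1$. Then $\dim M(e')>0$ by \eqref{eq:Delta} and Theorem \ref{thm:DLP}, and $k_{e'}=0$ by \eqref{eq:monotone}. Let $E'$ be the sheaf of class $e'$ provided by Case 1, and choose a nonzero section $\oo\subset E'$. The sheaf $E'/\oo$ has positive degree, hence infinite support, so it surjects onto the structure sheaf $\oo_W$ of $m$ distinct points. Let
\[
    E=\ker\,(E'\to E'/\oo\to\oo_W).
\]
Then $E$ has class $e$ and contains $\oo$. It has the same rank and slope as $E'$, and its subsheaves are subsheaves of $E'$. So $E$ is slope-stable and does not lie in $\cC_1$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:nonempty} and Proposition \ref{prop:B}, $\cB_k$ is irreducible of codimension $d_k$, and the slope-stable sheaves in $\cB_k\setminus\cC_{k+1}$ form a dense open subset of it. Over the stable locus, $\pi$ is a $\mathbb{G}_m$-gerbe and so preserves codimension. Thus $\pi(\cB_k)$ is irreducible of codimension $d_k$ in $M(e)$, and by \eqref{eq:Sigma} it contains $\Sigma_k$ as a dense open subset. For $k\le j<\mu(e)$ we get
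\[
    \Sigma_j\subset\pi(\cB_j)\subset\pi(\cB_k)=\overline{\Sigma_k}.
\]
Since $\pi(\cB_{k_e})=M(e)$, this proves (a) and (b).

For (c), twist so that $k=0$. We first check that stable sheaves of class $g$ exist. If $r(g)=0$, this is part of Theorem \ref{thm:prior}. If $r(g)>0$, it is enough by Theorem \ref{thm:DLP} to show that $\dim M(g)>0$. When $k>k_e$, this follows from \eqref{eq:Delta}, because $\mu(g)>0$ and $\chi(g)=\chi(e)-1<0$. When $k=k_e$, the space $M(g)$ is non-empty by assumption. If it had dimension zero, then $\Delta(g)<1/2$, and expanding $e=g+[\oo]$ would give
\[
    \chi(e,e)=r(g)^2\bigl(1-2\Delta(g)\bigr)+r(g)\bigl(\mu(g)^2+2-2\Delta(g)\bigr)+1>0,
\]
contradicting $\chi(e,e)\le0$.

So the stable sheaves form a dense open substack of $\cP(g)$. By Proposition \ref{prop:N}, those that lie in $\cN(g)$ form a dense open substack of both $\cN(g)$ and $\cM(g)$. Now consider the vector bundle $\cV\to\cN(g)$ of Lemma \ref{lem:layer}, which is irreducible. The condition that $G$ be stable defines a non-empty open substack of $\cV$. By Lemmas \ref{lem:layer} and \ref{lem:nonempty}, so does the condition that $E$ be slope-stable and lie outside $\cC_1$. The intersection of the two is dense in $\cV$ and maps to $\Sigma_0$. This map is dominant, because the image $\cB_0\setminus\cB_1$ of $\cV^{\mathrm{ss}}$ is dense in $\cB_0$. This proves (c).
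\end{proof}

\begin{rem}
In the case excluded from (c), where $k=k_e$ and $M(g)=\emptyset$, the last paragraph still applies with $\cP(g)$ in place of the stable locus. The general sheaf in $M(e)$ is then a general extension \eqref{eq:ext} of a general prioritary sheaf $G$.
\end{rem}

\subsection{Stability of extensions}

Since Theorem \ref{thm:main} includes slope-stability, the main corollary of Goller and Lin follows directly. The elementary modification below is the one in \cite[Prop.~6.3]{GL26}.

\begin{cor}[{\cite[Cor.~1.2]{GL26}}]
Suppose that $\dim M(g)>0$, let $G\in M(g)$ be general, and let $k<\mu(g)$ be an integer. A general extension of $G$ by $F$ is slope-stable in each of the following situations:
\begin{enumerate}[(a)]
    \item $F=\oo(k)$, $\chi(g(-k-1))\le0$, and $\dim M(g+[\oo(k)])>0$;
    \item $F=I_Z(k)$ for a general finite set $Z\subset\bP^2$, $r(g)\ge1$, and $\chi(g(-k))\le0$.
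\end{enumerate}
\end{cor}

\begin{proof}
Twist so that $k=0$, and put $e=g+[\oo]$, which has positive slope. In (a), $\chi(e(-1))=\chi(g(-1))\le0$. So $k_e\le0$ by \eqref{eq:monotone}, and Theorem \ref{thm:main} applies.

In (b), $\chi(e)\le1$, so the hypotheses of (a) hold by \eqref{eq:monotone} and \eqref{eq:Delta}. Let $E'$ be a slope-stable extension of $G$ by $\oo$. As $G$ is locally free along $Z$, the surjection $\oo\to\oo_Z$ extends to $E'\to\oo_Z$. The kernel is a slope-stable extension of $G$ by $I_Z$, and slope-stability is an open condition.
\end{proof}

\end{document}
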